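\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,theorem}
\title{Von Neumann invariants of coherent sheaves\\ by a \v Cech parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theorembodyfont{\rmfamily}
\newtheorem{defi}[prop]{Definition}

\newcommand{\qed}{\ifhmode\unskip\nobreak\fi\quad{\ensuremath\square}\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\F}{{\cal F}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\U}{{\mathfrak U}}
\newcommand{\V}{{\mathfrak V}}
\newcommand{\W}{{\mathfrak W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\im}{\operatorname{im}}

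\begin{document}
\maketitle

\begin{abstract}
Let a discrete group $\Gamma$ act properly on a complex space $\tilde X$, with quotient $X$. Eyssidieux defined the $L_2$-cohomology of equivariant coherent sheaves on $\tilde X$ and proved that:
\begin{enumerate}
\item it is a cohomological functor;
\item in degree $0$ it recovers the $L_2$ holomorphic sections of a vector bundle;
\item for $X$ compact, it takes its values in Farber's abelian category $E_f$, on which the von Neumann dimension is finite;
\item if moreover the action is free, it satisfies Atiyah's index formula.
\end{enumerate}
We give a short proof of this theorem in its original generality. It uses neither resolution of singularities, nor Grauert's direct image theorem, nor any elliptic theory. In particular Atiyah's theorem is not used.

We insert a complex of Hilbert spaces between the \v Cech complexes of two nested Stein coverings. Using Cartan's Theorem B one simplex at a time, we construct on it an endomorphism $K$ whose matrix entries are of trace class and connect only neighbouring simplices.

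The \v Cech complex is then a retract of the cone of $1-K$, which gives property 3. The Euler characteristics of $\tilde X$ and of $X$ are two supertraces of $K$. They are given by the same diagonal entries, which gives property 4.
\end{abstract}

\section{Introduction}

Atiyah's $L_2$ index theorem \cite{Ati} produces holomorphic sections on an infinite covering of a compact complex manifold from numerical data on the base.\footnote{Gromov's work on K\"ahler hyperbolicity \cite{Gro} is the model for this use of the theorem.} In applications one also wants ideal sheaves, singular subvarieties and long exact sequences. These were supplied by Eyssidieux \cite{Eys}.

Let a countable group $\Gamma$ act properly on a complex space $\tilde X$, and let $\pi:\tilde X\to X$ be the quotient map. The main theorem of \cite{Eys} attaches to each equivariant coherent sheaf $\F$ on $\tilde X$ groups $H^q_{(2)}(\tilde X,\F)$ with the following properties.
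\begin{enumerate}
\item They form a cohomological $\delta$-functor.
\item If $\F$ is locally free, $\tilde X$ reduced and $X$ compact, then $H^0_{(2)}(\tilde X,\F)$ is the space of $L_2$ holomorphic sections of $\F$.
\item If $X$ is compact, the $\delta$-functor lifts to Farber's category $E_f$. The lift comes from a triangulated functor on the bounded, and on the bounded above, derived category. Hence $\F$ has finite $L_2$ Betti numbers $h^q_2(\tilde X,\F)$ and has Novikov--Shubin invariants.
\item If $X$ is compact, the action is free and $\F=\pi^*\F_0$, then
$$\sum_q(-1)^qh^q_2(\tilde X,\F)=\sum_q(-1)^q\dim H^q(X,\F_0).$$
\end{enumerate}
The space may be singular and non-reduced. In 1--3, finite stabilizers are allowed, and the group acting on $\F$ may be a central extension of $\Gamma$ by a compact abelian group. The purpose of this article is to prove all of this by a more direct route.

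In \cite{Eys}, property 3 rests on H\"ormander's estimates and on the homological algebra of ``Montelian modules'', families of Hilbert modules indexed by a shrinking parameter. Property 4 rests on a Leray spectral sequence, built from the Forster--Knorr proof of Grauert's theorem. Together with Hironaka's theorem, it reduces the formula to Atiyah's.

Campana and Demailly \cite{CD} independently treated unramified coverings. They also obtain finiteness of the dimensions and the index formula from resolution of singularities and Atiyah's theorem. Eyssidieux later indicated simplifications obtained by passing to affiliated operators \cite{Eys2}, an operation which discards the Novikov--Shubin invariants.

Here 3 and 4 both follow from one construction, Proposition \ref{param}. From complex analysis we need only Theorem B and the Fr\'echet topology on sections. We shrink the covering once, and there is no induction on the dimension. The Leray spectral sequence of \cite{Eys} is not needed and is not reproved. The argument also gives something more: a single finite complex of projective $\ell^1\Gamma$-modules computes the $L_p$-cohomology for all $p$.

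Several ingredients are borrowed. Compact restriction between two coverings is the method of Cartan and Serre \cite{CS}, whose versions over a topological algebra are due to Kiehl--Verdier \cite{KV} and Houzel \cite{Hou}. Retracts of the cone of $1-K$, with $K$ of trace class, are used for finiteness theorems by Clausen and Scholze \cite{ClS}. Comparing two traces of an almost local parametrix is Atiyah's idea \cite{Ati}. Our parametrix is built by the classical method of acyclic carriers.\footnote{On manifolds, a \v Cech parametrix given by integral kernels is due to Toledo and Tong \cite{TT}. On singular spaces, Levy \cite{Lev} associates $K$-homology classes to coherent sheaves by operator-theoretic methods. We use neither construction.}

The sections are arranged as follows.

Section 2 fixes the notation and lists the classical facts that we use.

Section 3 defines $L_p$-cohomology and proves 1 and 2. It is close in spirit to the first sections of \cite{CD} and to the vector-valued Theorem B of Bungart \cite{Bun}.

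Section 4 recalls Farber's category and introduces finite models over $\ell^1\Gamma$. As in L\"uck's approach \cite{Luc}, working with modules over a ring makes functoriality automatic.

Section 5 constructs the parametrix and proves 3 (Theorem \ref{finite}).

Section 6 computes its traces and proves 4 (Theorem \ref{index}).

\section{Conventions, Notations}

\subsection{Functional analysis}

We write $\B(E,E')$ for the space of continuous linear maps. Let $E$ be a Fr\'echet space, $J$ a countable set and $p\in[1,\infty]$. Then $\ell^p(J,E)$ is the Fr\'echet space of families $(x_n)_{n\in J}$ such that $(\nu(x_n))_n\in\ell^p(J)$ for every continuous seminorm $\nu$. Its formation commutes with countable products in $E$.

We use the following facts \cite{Tre}. Nuclearity passes to closed subspaces and countable products. A nuclear Fr\'echet space is separable, its topology is defined by Hilbert seminorms, and its bounded sets are relatively compact. An operator between Hilbert spaces which factors continuously through a nuclear Fr\'echet space is of trace class. Compact sets lift along continuous linear surjections of Fr\'echet spaces.

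\subsection{Homological algebra}

For a ring $\Lambda$, let $\proj\Lambda$ be the category of finitely generated projective left modules. For $i=b,-$, the homotopy category ${\bf K}^i(\proj\Lambda)$ is a full triangulated subcategory of the derived category $D(\Lambda)$. A complex isomorphic in $D(\Lambda)$ to an object of ${\bf K}^b(\proj\Lambda)$ is called {\em perfect}. A direct summand of a perfect complex is perfect \cite[\S3]{BN}.

\subsection{Periodic complex spaces and coherent sheaves}\label{conv}

Complex spaces are Hausdorff and second countable.\footnote{A paracompact space with an action of $\Gamma$ is a disjoint union of invariant second countable ones, so nothing is lost.} For a coherent sheaf $\F$ and an open set $W$, we use three classical facts \cite{GR}, \cite[Ch.~IX]{Dem}.
\begin{itemize}
\item[(F1)] $\F(W)$ is canonically a nuclear Fr\'echet space. Restrictions and sheaf morphisms are continuous, and direct image by a closed embedding does not change the topology. For any open covering of $W$, the topology is the coarsest one making the restrictions to its members continuous.
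\item[(F2)] If $W'\Subset W$, some neighbourhood of $0$ in $\F(W)$ has bounded image in $\F(W')$.
\item[(F3)] Finite intersections of Stein open sets are Stein. If $W$ is Stein, the functor $\F\mapsto\F(W)$ is exact, and so is the augmented \v Cech complex of $\F$ for any Stein covering of $W$ (Theorem B).
\end{itemize}

The countable group $\Gamma$ acts properly discontinuously on $\tilde X$ by automorphisms, and $\pi:\tilde X\to X=\Gamma\backslash\tilde X$. We fix a central extension $\bar\Gamma$ of $\Gamma$ by a compact abelian group $S$, a character $\chi$ of $S$, and a lift $\bar g\in\bar\Gamma$ of each $g\in\Gamma$, with $\bar e=1$. A {\em periodic sheaf} is a $\bar\Gamma$-equivariant coherent sheaf on $\tilde X$ on which $S$ acts by $\chi$. These sheaves form an abelian category $C_{\bar\Gamma,\chi}(\tilde X)$.

An open set $U\subset X$ is {\em elementary} if
$$\pi^{-1}U=\coprod_{g\in\Gamma/\Sigma}gU^0,$$
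where $\Sigma\subset\Gamma$ is a finite subgroup and $U^0$ is a $\Sigma$-invariant Stein open set. Every $x\in\tilde X$ has arbitrarily small neighbourhoods $U^0$ of this kind, with $\Sigma$ the stabilizer of $x$: intersect the $\Sigma$-translates of a small Stein neighbourhood. If $U$ and $W$ are elementary, then $U^0\cap\pi^{-1}W$ is Stein, so $U\cap W$ is elementary.

\section{$L_p$-cohomology of coherent sheaves}

In this section and the next two, $p\in[1,\infty]$.

\subsection{Summable vectors}

\begin{lem}\label{lift}
Let $J$ be a countable set and $H$ a separable Hilbert space. The functors $\ell^p(J,\cdot)$ and $\B(H,\cdot)$ carry exact sequences of nuclear Fr\'echet spaces to exact sequences.
\end{lem}

\pf In an exact sequence the images are closed. So for the first functor it suffices to lift a sequence $(y_n)\in\ell^p({\mathbb N},E'')$ along a surjection $E\to E''$. For $p=\infty$, the $y_n$ lie in a compact set, which lifts.

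Let $p<\infty$. Let $\nu_1\le\nu_2\le\dots$ be seminorms defining the topology of $E$. The quotient seminorms $\nu''_k$ are continuous on $E''$ by the open mapping theorem. Choose $n_1<n_2<\dots$ with $\sum_{n\ge n_k}\nu''_k(y_n)^p\le2^{-k}$. For $n_k\le n<n_{k+1}$, choose a lift $x_n$ of $y_n$ with
$$\nu_k(x_n)^p\le\nu''_k(y_n)^p+2^{-n},$$
and lift the first terms arbitrarily. Then $\sum_{n\ge n_k}\nu_k(x_n)^p\le\sum_{l\ge k}2^{-l}+\sum_n2^{-n}<\infty$ for every $k$.

Now let $(e_n)_{n\in J}$ be an orthonormal basis of $H$. For nuclear $E$, the map $T\mapsto(Te_n)$ identifies $\B(H,E)$ with $\ell^2(J,E)$. Indeed, $T$ followed by the map from $E$ to any of its Hilbert completions is of trace class, hence Hilbert--Schmidt. The converse is the Cauchy--Schwarz inequality.\qed

A {\em representation} is a Fr\'echet space on which $\bar\Gamma$ acts by continuous operators, with $S$ acting by $\chi$. Morphisms of representations, and homotopies between complexes of representations, are always continuous and equivariant. For a representation $E$ put
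$$E_{(p)}=\{x\in E:\ (\bar gx)_{g\in\Gamma}\in\ell^p(\Gamma,E)\}.$$
This is a Fr\'echet space for the invariant seminorms $\nu_{(p)}(x)=\|(\nu(\bar gx))_g\|_{\ell^p}$, and $E\mapsto E_{(p)}$ is an additive functor.

Suppose that $E=\prod_\sigma E_\sigma$, where $\sigma$ runs over a $\Gamma$-set with finitely many orbits and finite stabilizers $\Gamma_\sigma$, and that $\bar gE_\sigma=E_{g\sigma}$. A continuous seminorm on a product involves only finitely many factors. Hence $x\mapsto(\bar g^{-1}x_{g\sigma})$ gives an isomorphism
\begin{equation}\label{ind}
E_{(p)}\simeq\bigoplus_{\sigma}\ell^p(\Gamma/\Gamma_\sigma,E_\sigma),
\end{equation}
once representatives $\sigma$ of the orbits and $g$ of the cosets are chosen.

\subsection{$L_p$ direct images}

\begin{defi}
For a periodic sheaf $\F$ and an open set $U\subset X$, put $l^p\pi_*\F(U)=\F(\pi^{-1}U)_{(p)}$. By the last assertion of (F1), this is a subsheaf of $\pi_*\F$.
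\end{defi}

\begin{prop}\label{thB}
The functor $l^p\pi_*$ is exact. If $U$ is elementary, then $H^q(U,l^p\pi_*\F)=0$ for $q>0$.
\end{prop}

\pf Let $U$ be elementary. By (\ref{ind}), for every open $W\subset U$,
$$l^p\pi_*\F(W)=\ell^p\big(\Gamma/\Sigma,\ \F(U^0\cap\pi^{-1}W)\big).$$
For $W=U$ this is exact in $\F$, by (F3) and Lemma \ref{lift}. Elementary sets form a basis of $X$, so $l^p\pi_*$ is exact.

Let $(W_k)$ be a countable covering of $U$ by elementary sets. Its \v Cech complex with values in $l^p\pi_*\F$ is $\ell^p(\Gamma/\Sigma,C)$, where $C$ is the \v Cech complex of $\F$ for the Stein covering $(U^0\cap\pi^{-1}W_k)$ of $U^0$. It is exact in positive degrees, again by (F3) and Lemma \ref{lift}. Such coverings are cofinal, and \v Cech cohomology is sheaf cohomology on the paracompact space $U$.\qed

\subsection{$L_p$-cohomology of a periodic sheaf}

\begin{defi}
$H^q_{(p)}(\tilde X,\F)=H^q(X,l^p\pi_*\F)$.
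\end{defi}

Property 1 follows from the exactness of $l^p\pi_*$.

For property 2, let $\tilde X$ be reduced and $\F$ locally free, with an invariant Hermitian metric. As in \cite[\S3.1]{Eys}, $L_p$ norms are taken with respect to an invariant measure whose $L_p$ seminorms on compact sets define the topology (F1). On a manifold, any invariant smooth volume form will do. Let $B\subset\tilde X$ be compact. By properness, the translates of $B$ cover $\Gamma B$ with bounded multiplicity, so
$$\sum_{g}\int_B|\bar gf|^p<\infty\quad\Longleftrightarrow\quad\int_{\Gamma B}|f|^p<\infty,$$
and similarly for $p=\infty$. Thus $l^p\pi_*\F(U)$ consists of the holomorphic sections on $\pi^{-1}U$ which are $L_p$ over each compact subset of $U$. For compact $X$, this is property 2.

This description is the definition used in \cite{Eys} for locally free sheaves. It is extended there by taking images under local presentations, and then by closed embeddings in reduced spaces. Exactness and (F1) show that the resulting sheaves are the ones above.

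\section{Modules over the group algebras}

\subsection{The algebras $\Lambda$ and $\A$}

The quotient of the group algebra of $\bar\Gamma$ by the relations $z=\chi(z)$, $z\in S$, has basis $(\bar g)_{g\in\Gamma}$. Let $\ell^p_\chi$ be the space of series $\sum a_g\bar g$ with $(a_g)\in\ell^p(\Gamma)$. Then $\Lambda=\ell^1_\chi$ is a Banach algebra and $\ell^p_\chi$ is a $\Lambda$-bimodule. The left multiplications on $\ell^2_\chi$ generate the von Neumann algebra $\A=W^*(\bar\Gamma,\chi)$, with finite trace $a\mapsto\langle a1,1\rangle$.

For a representation $E$, the space $E_{(p)}$ is a $\Lambda$-module, because its seminorms are invariant. Young's inequality $\nu_{(p)}(\sum a_g\bar gx)\le\|a\|_{\ell^p}\,\nu_{(1)}(x)$ gives a map
$$\mu:\ell^p_\chi\otimes_\Lambda E_{(1)}\to E_{(p)},\qquad a\otimes x\mapsto\sum_ga_g\bar gx,$$
which is natural in $E$ and continuous in $a$.

Suppose that the topology of $E$ is defined by Hilbert seminorms, as it will be below. Then $x\mapsto\sum\bar g\otimes\bar g^{-1}x$ embeds $E_{(2)}$ as a closed invariant subspace of $\ell^2_\chi\hat\otimes E=\ell^2(\Gamma,E)$, where the group acts on the first factor. By Kaplansky's density theorem, $E_{(2)}$ is an $\A$-module, and continuous equivariant maps between such modules are $\A$-linear.

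\subsection{Hilbert modules}\label{farber}

A {\em Hilbert module} is a closed invariant subspace of $\ell^2_\chi\hat\otimes H$, with $H$ a separable Hilbert space. It is {\em of finite type} if one can take $\dim H<\infty$. The functor $\ell^2_\chi\otimes_\Lambda\cdot$ sends $\proj\Lambda$ to Hilbert modules of finite type and bounded maps, as one sees by writing a projective module as a summand of $\Lambda^n$.

We recall Farber's construction \cite{Far1}, \cite[\S1]{Far2}. The bounded equivariant maps $\alpha:M_1\to M_0$ between Hilbert modules are the objects of an abelian category $E(\A)$. It contains the Hilbert modules, as the objects $0\to M$. Starting from modules of finite type, one obtains the full abelian subcategory $E_f(\A)$. Put
$$O(\alpha)=M_0/\alpha M_1,\qquad\bar O(\alpha)=M_0/\overline{\alpha M_1}.$$
The forgetful functor $O$ to $\A$-modules is exact, by the formulas for kernels and cokernels in \cite[1.6]{Far2}. It kills no non-zero object \cite[1.5]{Far2}. Hence {\em $O$ is faithful and reflects isomorphisms}.

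The functor $\bar O$ is additive. By definition, $\dim_\A\alpha$ is the von Neumann dimension of the Hilbert module $\bar O(\alpha)$. An object of $E_f(\A)$ has finite dimension and has a Novikov--Shubin invariant.

\subsection{Finite models}

\begin{defi}
A {\em model} of a complex of representations $E$ is a bounded above complex $Q$ in $\proj\Lambda$, with a $\Lambda$-linear chain map $\iota:Q\to E_{(1)}$, such that
$$\mu\circ(1\otimes\iota):\ \ell^p_\chi\otimes_\Lambda Q\to E_{(p)}$$
is a quasi-isomorphism for every $p$. The model is {\em finite} if $Q$ is bounded.
\end{defi}

The case $p=1$ says that $\iota$ is a quasi-isomorphism. If $E$ vanishes in degrees $>m$, a model can be taken to vanish there too, since its acyclic top part splits off.

\begin{lem}\label{models}
{\rm(a)} Let $0\to E'\to E\to E''\to0$ be a termwise split sequence of complexes of representations. If $E'$ and $E''$ have models $Q'$ and $Q''$, then $E$ has a model containing $Q'$, with quotient $Q''$.

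{\rm(b)} Let $E\to Z\to E'$ be morphisms of bounded complexes of representations. Assume that $E_{(p)}\to E'_{(p)}$ is a quasi-isomorphism for every $p$. If $Z$ has a finite model, so has $E$.
\end{lem}

\pf (a) Write $E=E'\oplus E''$. The off-diagonal part of the differential is a chain map $\theta:E''\to E'[1]$. As $Q''$ is a bounded above complex of projectives and $\iota'$ is a quasi-isomorphism, $\theta\iota''$ is homotopic to $\iota'\theta_Q$ for some $\theta_Q:Q''\to Q'[1]$. Use $\theta_Q$ to define a differential on $Q'\oplus Q''$. The homotopy completes $\iota'$ and $\iota''$ to a triangular chain map into $E_{(1)}$, and the five lemma applies for each $p$.

(b) In $D(\Lambda)$, the complex $E_{(1)}$ is a direct summand of $Z_{(1)}$, so it is perfect. The natural morphism $\ell^p_\chi\otimes^L_\Lambda E_{(1)}\to E_{(p)}$ is a retract of the corresponding morphism for $Z$. So it is an isomorphism.\qed

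\section{The finiteness theorem}

From now on $X$ is compact. Let $\F$ be a periodic sheaf.

\subsection{A \v Cech complex of Hilbert spaces}

For a finite covering $\W$ of $X$ by elementary sets, let $C(\W)$ be the alternating \v Cech complex of $\pi_*\F$. It is a bounded complex of representations, and $C(\W)_{(p)}$ is the \v Cech complex of $l^p\pi_*\F$. By Proposition \ref{thB} and Leray's theorem, $C(\W)_{(p)}$ computes $H^\bullet_{(p)}(\tilde X,\F)$, and refinement maps induce quasi-isomorphisms on these complexes. Two refinement maps $C(\W)\to C(\W')$ are homotopic by the usual formula, which is continuous and equivariant.

Choose finitely many pairs $V^0\Subset U^0\Subset\tilde X$ of neighbourhoods of points, as in \S\ref{conv}, such that the sets $\pi(V^0)$ cover $X$. We obtain coverings $\U$ and $\V$ of $X$, and a restriction map $\res:C(\U)\to C(\V)$.

The translates of these pairs form a family $(V_i\Subset U_i)_{i\in I}$, where $I$ is the disjoint union of the corresponding sets $\Gamma/\Sigma$. We have $U_{gi}=gU_i$, $V_{gi}=gV_i$ and
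\begin{equation}\label{disj}
U_{gi}\cap U_i\ne\emptyset\quad\Longrightarrow\quad gi=i.
\end{equation}

A {\em simplex} is a finite non-empty set $\sigma\subset I$ such that $U_\sigma=\bigcap_{i\in\sigma}U_i$ is non-empty. By properness, each $U_i$ meets only finitely many others. So the simplices have finite stabilizers and form finitely many orbits. By (\ref{disj}), an ordering of $\Gamma\backslash I$ orders the vertices of every simplex, invariantly under $\Gamma$. With $V_\sigma=\bigcap_{i\in\sigma}V_i$, we have
$$C^q(\U)=\prod_{|\sigma|=q+1}\F(U_\sigma),\qquad C^q(\V)=\prod_{|\sigma|=q+1}\F(V_\sigma).$$

\begin{lem}\label{hilb}
The map $\res$ factors through a complex of representations $(P,d)$,
$$C(\U)\xrightarrow{\ r\ }P\xrightarrow{\ j\ }C(\V),\qquad P^q=\prod_{|\sigma|=q+1}P_\sigma,$$
where the $P_\sigma$ are separable Hilbert spaces permuted unitarily by $\bar\Gamma$. The maps $r$ and $j$ are products of maps $\F(U_\sigma)\to P_\sigma\to\F(V_\sigma)$, and $dP_\sigma\subset\prod_{\tau\supset\sigma}P_\tau$.
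\end{lem}

\pf By (F2), there is a continuous Hilbert seminorm $\nu_\sigma$ on $\F(U_\sigma)$ whose unit ball has bounded image in $\F(V_\sigma)$. Choose one in each orbit, sum the squares of its translates under the stabilizer, and transport it along the orbit. This makes the family $(\nu_\sigma)$ invariant. Put
$$\|f\|_\sigma^2=\sum_{\tau\supset\sigma}\nu_\tau(f|_{U_\tau})^2,$$
a finite sum, and let $P_\sigma$ be the Hausdorff completion of $\F(U_\sigma)$ for this seminorm. The restriction to $V_\sigma$ extends to $P_\sigma$. For $\tau\supset\sigma$, the restriction to $U_\tau$ extends to a contraction $P_\sigma\to P_\tau$. So the \v Cech differential extends to $P$, and the required identities hold by density.\qed

By (\ref{ind}), $P^q_{(p)}$ is the Banach space $\ell^p$-sum of the $P_\sigma$. In particular $P_{(2)}$ is a complex of Hilbert modules.

\subsection{The parametrix}

Say that a simplex $\tau$ is {\em near} a simplex $\sigma$ if $U_\tau$ meets $\bigcup_{i\in\sigma}U_i$. Each simplex is in this relation, on either side, with a uniformly bounded number of simplices.

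If $\tau$ is not near $\sigma$, then neither is any simplex containing $\tau$. Hence
$$P[\sigma]=\bigoplus_{\tau\text{ near }\sigma}P_\tau$$
is a quotient complex of $P$. It is a bounded complex of Hilbert spaces.

\begin{prop}\label{param}
There is a morphism of complexes of representations $s:P\to C(\U)$ such that $\res\circ s$ is homotopic to $j$, and each component $P\to\F(U_\sigma)$ of $s$ factors through $P[\sigma]$.
\end{prop}

\pf Let $\U\sqcup\V$ be the covering formed by the members of $\U$ followed by those of $\V$. We shall lift $j$ to $C(\U\sqcup\V)$, and then project to $C(\U)$.

Sort the factors $\F(U_\sigma\cap V_\tau)$ of $C(\U\sqcup\V)$ according to $\sigma$, which is a simplex or is empty. This gives
$$C(\U\sqcup\V)=\prod_\sigma N_\sigma,$$
with differential $\delta'+\delta''$, where $\delta'$ adds a vertex to $\sigma$ and $\delta''$ adds a vertex to $\tau$. These two operators have square zero and anticommute. We have $N_\emptyset=C(\V)$. For $\sigma\neq\emptyset$, the complex $(N_\sigma,\delta'')$ is, up to shift and sign,
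$$0\to\F(U_\sigma)\to\prod_i\F(U_\sigma\cap V_i)\to\prod_{i<i'}\F(U_\sigma\cap V_i\cap V_{i'})\to\cdots,$$
which is exact by (F3).

For a map $f$ of degree $n$ from $P$ to $N_\sigma$, put $\partial f=\delta''f-(-1)^nfd$. Then $\partial\delta'=-\delta'\partial$. Since $P[\sigma]$ is bounded, Lemma \ref{lift} shows that
\begin{equation}\label{acyc}
\big(\B(P[\sigma],N_\sigma),\partial\big)\ \text{ is an exact complex for }\sigma\ne\emptyset.
\end{equation}

Put $t_\emptyset=j$, so that $\partial t_\emptyset=0$. By induction on $|\sigma|$, we construct an equivariant family of maps $t_\sigma:P\to P[\sigma]\to N_\sigma$ of degree $0$ such that
\begin{equation}\label{step}
\partial t_\sigma=-(\delta't)_\sigma .
\end{equation}
Here $(\delta't)_\sigma$ is a signed sum of the restrictions to $U_\sigma$ of the maps $t_{\sigma\setminus\{i\}}$, $i\in\sigma$, which are already constructed. It has two properties.
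\begin{itemize}
\item It factors through $P[\sigma]$. For $|\sigma|>1$, this is because $P[\sigma\setminus\{i\}]$ is a quotient of $P[\sigma]$. For $\sigma=\{i\}$, it is because $j$ maps $P_\tau$ to $\F(V_\tau)$, and $V_\tau\cap U_i=\emptyset$ unless $\tau$ is near $\sigma$.
\item It is a cycle. Indeed, $\partial(\delta't)_\sigma=-(\delta'\partial t)_\sigma=(\delta'\delta't)_\sigma=0$ by the induction hypothesis.
\end{itemize}
By (\ref{acyc}), equation (\ref{step}) has a solution. The finite group $\Gamma_\sigma$ acts by conjugation on the complex (\ref{acyc}), since $S$ acts trivially, and it fixes $(\delta't)_\sigma$. So we may solve (\ref{step}) for one $\sigma$ in each orbit, average over $\Gamma_\sigma$, and transport the solution along the orbit. This completes the induction.

Equation (\ref{step}) says that $t=(t_\sigma):P\to C(\U\sqcup\V)$ is a chain map. Let $\pr_\U$ and $\pr_\V$ be the projections onto $C(\U)$ and $C(\V)$, and put $s=\pr_\U\circ t$. The maps $\res\circ\pr_\U$ and $\pr_\V$ are two refinement maps from $C(\U\sqcup\V)$ to $C(\V)$, so they are homotopic. Hence $\res\circ s$ is homotopic to $\pr_\V\circ t=j$.\qed

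Put $K=rs:P\to P$. We shall use the following properties, where $\simeq$ denotes homotopy.
\begin{itemize}
\item[(K1)] $jK=\res\circ s\simeq j$, and $\res\circ sr\simeq jr=\res$.
\item[(K2)] The entry $K_{\sigma\tau}:P_\tau\to P_\sigma$ is zero unless $\tau$ is near $\sigma$.
\item[(K3)] Each $K_{\sigma\tau}$ is of trace class, since it factors through the nuclear space $\F(U_\sigma)$.
\end{itemize}

\subsection{Finiteness and functoriality}

\begin{prop}\label{model}
The complex $C(\U)$ has a finite model.
\end{prop}

\pf Let $Z$ be the cone of $1-K:P\to P$. By (K1), $j(1-K)$ is homotopic to zero, so $j$ extends to $Z$. Thus $\res$ factors as $C(\U)\to Z\to C(\V)$. By Lemma \ref{models}(b), it suffices to find a finite model of $Z$. Now $Z$ has a finite, termwise split filtration whose graded pieces are the two-term complexes $1-K:P^q\to P^q$. By Lemma \ref{models}(a), it suffices to treat one of these.

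By (K2), some integer $c$ bounds the number of non-zero entries in each row and each column of $K$. The entries are compact, and there are finitely many orbits of simplices, with finite stabilizers. So we can choose finite dimensional subspaces $L_\sigma\subset P_\sigma$, permuted by $\bar\Gamma$, such that all entries of $(1-\Pi)K$ have norm at most $1/(2c)$. Here $\Pi$ is the product of the orthogonal projections, with image $L=\prod_{|\sigma|=q+1}L_\sigma$. By Schur's test, $(1-\Pi)K$ has norm at most $1/2$ on every $P^q_{(p)}$. Therefore
$$u=1-(1-\Pi)K$$
is invertible on every $P^q_{(p)}$. Since $u$ commutes with $\mu$, so does $u^{-1}$. As $1-K=u-\Pi K$, the square
$$
\begin{array}{ccc}
L_{(p)}&\xrightarrow{\ 1-\Pi Ku^{-1}\ }&L_{(p)}\\[2pt]
{\scriptstyle u^{-1}}\big\downarrow\ \ &&\big\downarrow\\[2pt]
P^q_{(p)}&\xrightarrow{\ \quad 1-K\quad\ }&P^q_{(p)}
\end{array}
$$
commutes. The vertical maps are injective, and the map between their cokernels is the bijection induced by $u$. So they form a quasi-isomorphism between the two rows.

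Let $\Lambda_\sigma\subset\Lambda$ be the span of the $\bar g$ with $g\in\Gamma_\sigma$. This is a finite dimensional semisimple algebra. By (\ref{ind}),
$$L_{(p)}=\bigoplus_\sigma\ell^p_\chi\otimes_{\Lambda_\sigma}L_\sigma,$$
a finite sum over representatives of the orbits. Hence $L_{(1)}\in\proj\Lambda$, and $\mu:\ell^p_\chi\otimes_\Lambda L_{(1)}\to L_{(p)}$ is bijective. The top row for $p=1$ is the required model.\qed

\begin{theo}\label{finite}
Let $X$ be compact and $i\in\{b,-\}$. The functor $R\Gamma(X,l^1\pi_*\,\cdot)$ factors, uniquely up to canonical isomorphism, through a triangulated functor
$$Q:D^i(C_{\bar\Gamma,\chi}(\tilde X))\to{\bf K}^i(\proj\Lambda).$$
For every $p$, the natural morphism $\ell^p_\chi\otimes_\Lambda Q(\F^\bullet)\to R\Gamma(X,l^p\pi_*\F^\bullet)$ is an isomorphism. In particular, $R=\ell^2_\chi\otimes_\Lambda Q$ is a triangulated functor
$$R:D^i(C_{\bar\Gamma,\chi}(\tilde X))\to D^i(E_f(\A)),$$
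independent of all choices, and $O\circ R\simeq R\Gamma(X,l^2\pi_*\,\cdot)$.
\end{theo}

\pf Let $\F^\bullet$ be a bounded above complex of periodic sheaves, and let $T$ be the total complex of its \v Cech bicomplex for $\U$. The \v Cech degrees lie in a fixed interval $[0,m]$. By Proposition \ref{thB}, $T_{(p)}$ represents $R\Gamma(X,l^p\pi_*\F^\bullet)$.

Let $T_n\subset T$ be the subcomplex coming from the $\F^k$ with $k\ge-n$. The quotient $T_n/T_{n-1}$ is the shifted \v Cech complex of $\F^{-n}$. By Proposition \ref{model}, it has a finite model, which we take in degrees $\le m-n$. Lemma \ref{models}(a) gives an increasing sequence of finite models of the $T_n$. In each degree, both the $T_n$ and their models are eventually constant. So the union is a model of $T$, and it is finite if $\F^\bullet$ is bounded.

Thus the triangulated functor $R\Gamma(X,l^1\pi_*\,\cdot)$ takes its values in the essential image of the full subcategory ${\bf K}^i(\proj\Lambda)$ of $D(\Lambda)$. This defines $Q$. The assertion for general $p$ is the defining property of a model. The last assertion follows from \S\ref{farber}.\qed

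The objects $H^q_2(\tilde X,\F)=H^q(R(\F))$ form a $\delta$-functor with values in $E_f(\A)$, whose image under $O$ is $H^q_{(2)}(\tilde X,\F)$. We put $h^q_2(\tilde X,\F)=\dim_\A H^q_2(\tilde X,\F)$. This proves property 3.\footnote{If $X$ is not compact, the theorem still holds for complexes supported over a compact set $Y\subset X$, in particular for all bounded complexes of sheaves with $\Gamma$-compact support. Take finitely many sets $\pi(V^0)$ covering $Y$. The proofs only use that the $V_i$ cover the support.}

\begin{lem}\label{idem}
In $E(\A)$, the endomorphism $H^q(K)$ of $H^q(P_{(2)})$ is idempotent. If $M$ is a complex of Hilbert modules and $f:M\to C(\U)_{(2)}$ is a continuous equivariant quasi-isomorphism, then $rf$ identifies $H^q(M)$ with $\im H^q(K)$. In particular $H^q_2(\tilde X,\F)\simeq\im H^q(K)$.
\end{lem}

\pf As $\res$ is a quasi-isomorphism, (K1) shows that $sr$ induces the identity on the cohomology of $C(\U)_{(2)}$. So the first two assertions hold after applying $O$. They hold in $E(\A)$ because $O$ is exact and faithful and reflects isomorphisms. The last assertion is the case $M=R(\F)$.\qed

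The complexes of finite type constructed in \cite[\S5.3]{Eys} come with such a map $f$, once $\U$ is fine enough. So the objects $H^q_2(\tilde X,\F)$, and with them the Betti numbers and Novikov--Shubin invariants, are those of \cite{Eys}.

\section{Atiyah's $L_2$ index theorem}

\subsection{A trace formula}

The endomorphisms of a Hilbert module carry a normal semifinite trace $\Tr_\A$. It is induced by the tensor product of the trace on the commutant of $\A$ with the usual trace on $H$. The trace of an orthogonal projection is the dimension of its image.

We use the following standard facts \cite{Dix}. The maps of $\Tr_\A$-class form an ideal. If $x$ belongs to it, then $\Tr_\A(xy)=\Tr_\A(yx)$, and this number is strongly continuous in $y$ on bounded sets. We write $\Str_\A$ for the alternating sum of the traces over all degrees. The next lemma is a form of the argument of McKean and Singer \cite{MS}.

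\begin{lem}\label{trace}
Let $M$ be a bounded complex of Hilbert modules, and $K$ a chain endomorphism of $\Tr_\A$-class such that every $H^q(K)$ is idempotent. Then
$$\Str_\A K=\sum_q(-1)^q\dim_\A\im H^q(K).$$
\end{lem}

\pf Let $\Delta=dd^*+d^*d$, and let $G_\lambda=(1+\lambda\Delta)^{-1}$ for $\lambda>0$. Then $G_\lambda$ commutes with $d$, and
$$K-KG_\lambda=dy+yd,\qquad y=\lambda Kd^*G_\lambda .$$
As $y$ is of $\Tr_\A$-class, $\Str_\A K=\Str_\A(KG_\lambda)$. When $\lambda\to\infty$, the contractions $G_\lambda$ converge strongly to the orthogonal projection $\Theta$ onto $\ker\Delta$. Hence $\Str_\A K=\Str_\A(\Theta K\Theta)$.

In degree $q$ we have $\ker\Delta\simeq\bar O(H^q(M))$, and $\Theta K\Theta$ acts there as the idempotent $\varepsilon=\bar O(H^q(K))$. Its image is $\bar O(\im H^q(K))$, because $\bar O$ is additive. If $\varepsilon'$ is the orthogonal projection onto this image, then $\Tr_\A\varepsilon=\Tr_\A(\varepsilon'\varepsilon)=\Tr_\A(\varepsilon\varepsilon')=\Tr_\A\varepsilon'$.\qed

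\subsection{Comparison of the two traces}

\begin{theo}\label{index}
Let $\F_0$ be a coherent sheaf on a compact complex space $X$, and let $\pi:\tilde X\to X$ be a Galois covering with group $\Gamma$. Then
$$\sum_q(-1)^qh^q_2(\tilde X,\pi^*\F_0)=\sum_q(-1)^q\dim H^q(X,\F_0).$$
\end{theo}

\pf Apply Section 5 with $\bar\Gamma=\Gamma$ and $\F=\pi^*\F_0$. All the groups $\Sigma$ are trivial, so $\Gamma$ acts freely on $I$ and on the simplices. Let $H$ be the graded Hilbert space $\bigoplus_\sigma P_\sigma$, where $\sigma$ runs over a finite set of representatives of the orbits.

Identify $x\in P$ with the function $\Gamma\to H$ given by $x(g)=(g^{-1}x_{g\sigma})_\sigma$. By equivariance,
$$(Kx)(g)=\sum_{h\in\Gamma}K_h\,x(gh),$$
where $K_h:H\to H$ has entries $K_{\sigma,h\tau}\circ h:P_\tau\to P_\sigma$. By (K2) and (K3), the $K_h$ are of trace class, and only finitely many are non-zero.

{\em On the covering.} We have $P_{(2)}=\ell^2\Gamma\hat\otimes H$, and $K$ is a finite sum of right translations tensored with the $K_h$. So $K$ is of $\Tr_\A$-class and $\Str_\A K=\Str K_e$. Lemmas \ref{idem} and \ref{trace} give
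$$\sum_q(-1)^qh^q_2(\tilde X,\F)=\Str K_e .$$

{\em On the base.} The invariant subcomplex $P^\Gamma$ consists of the constant functions. It is therefore identified with $H$, and $K$ acts on it as $\sum_hK_h$. The complexes $C(\U)^\Gamma$ and $C(\V)^\Gamma$ are the \v Cech complexes of $\F_0$ for two Stein coverings of $X$, so $\res$ is a quasi-isomorphism between them.

By (K1), $K$ induces on $H^q(P^\Gamma)$ an idempotent whose image has underlying space $H^q(X,\F_0)$. This space is finite dimensional, by Theorem \ref{finite} for the trivial group. An operator between Hilbert spaces with finite dimensional cokernel has closed range, so $O$ and $\bar O$ agree on this image. Lemma \ref{trace} with $\A={\mathbb C}$ gives
$$\sum_q(-1)^q\dim H^q(X,\F_0)=\sum_{h\in\Gamma}\Str K_h .$$

{\em Comparison.} Suppose that $K_h$ has a non-zero diagonal entry $K_{\sigma,h\sigma}\circ h$. By (K2), $U_{h\sigma}$ meets $U_i$ for some $i\in\sigma$. Since $U_{h\sigma}\subset U_{hi}$, (\ref{disj}) gives $hi=i$, that is, $h=e$. Hence $\Str K_h=0$ for $h\ne e$, and the two Euler characteristics are equal.\qed

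\end{document}
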